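# Inflation and flops of closed $G_2$-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact coassociative submanifold for a closed $G_2$-structure $\varphi$. We show that every class $[\varphi]+t\,\mathrm{PD}[X]$ with $t\ge0$ contains a closed $G_2$-structure, provided that $X$ admits some metric satisfying a non-positivity condition on its curvature. This applies to real and complex hyperbolic 4-manifolds, to surfaces with ample canonical class, and to products of a circle with a non-positively curved 3-manifold. As an application, we find an exact $G_2$-structure on $\mathbb R^7$ whose exact deformations with fixed compact support contain arbitrarily large flat balls.

We also show that any closed $G_2$-structure can be flopped along a coassociative $\overline{\mathbb{CP}}{}^2$.

## 1. Introduction

We study two operations on closed $G_2$-structures. Both are supported near a coassociative submanifold. The first changes the cohomology class by an arbitrarily large amount, and the second changes the manifold.

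Crowley and Nordström [CN] proved the h-principle for coclosed $G_2$-structures, and suggested that closed ones behave more like symplectic forms. Mayther [Ma2] has since proved h-principles for several other closed stable forms. The closed $G_2$ case remains open, even for the 7-sphere [FF]. We settle neither the h-principle nor the existence problem on $S^7$. Our results are more limited: they provide analogues of two tools of symplectic topology, and exhibit a flexibility that symplectic forms do not have.

Throughout, $\varphi$ is a closed $G_2$-structure on a 7-manifold $M$, and $X\subset M$ is a compact connected embedded coassociative submanifold without boundary. Thus $\varphi|_X=0$, and $X$ is oriented by $*\varphi$.

### 1.1. Inflation

A symplectic form on a 4-manifold can be inflated along a symplectic surface of non-negative self-intersection, by adding large multiples of a Thom form [LM]. The following condition takes the place of non-negative self-intersection. We write $\mathcal R\colon\Lambda^2\to\Lambda^2$ for the curvature operator, normalised to be the identity on the unit sphere.

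**Definition 1.1.** A metric $g$ on an oriented 4-manifold is *admissible* if
$$(\alpha-t\mathcal R\alpha)\wedge(\alpha-t\mathcal R\alpha)>0$$
for every non-zero $\alpha\in\Lambda^2_+$ and every $t\geq0$.

**Theorem 1.2.** *Suppose that the oriented manifold $X$ has an admissible metric, and let $W$ be a neighbourhood of $X$ in $M$. Then there are*

- *a closed $G_2$-structure $\varphi_1$, joined to $\varphi$ by a path of closed $G_2$-structures $\varphi+d\beta_s$ with $\beta_s$ compactly supported in $W$, and*
- *a closed 3-form $\eta$, compactly supported in $W$ and Poincaré dual to $X$,*

*such that $\varphi_1+t\eta$ is a closed $G_2$-structure for all $t\ge0$.*

The admissible metric need not be related to the metric induced by $\varphi$. The hypothesis therefore concerns only the oriented diffeomorphism type of $X$.

When $X$ is a fibre of a coassociative fibration, the pull-back of a volume form from the base is a familiar term in the semi-flat and adiabatic constructions of Baraglia [Ba] and Donaldson [Do1]. Theorem 1.2 needs no fibration, and the normal bundle may be non-trivial. Our $\eta$ is a Mathai–Quillen form [MQ]. Its shape is that of the Bryant–Salamon ansatz [BS], and its positivity is closely related to that of the symplectic forms on twistor spaces studied by Reznikov [Re] and Fine–Panov [FP].

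### 1.2. The growth of the volume

Hitchin [Hi] characterised torsion-free structures as the critical points of the volume in a cohomology class; see [Do2, §3.3] for the global questions this raises. Under inflation, the growth of the volume records the amount of negative curvature in the admissible metric.

Let $\omega_1,\omega_2,\omega_3$ be a basis of $\Lambda^2_+$ at $y\in X$ with $\omega_i\wedge\omega_j=2\delta_{ij}\mathrm{vol}_g$. Define a symmetric matrix $Q_y(t)$ by
$$(\omega_i-t\mathcal R\omega_i)\wedge(\omega_j-t\mathcal R\omega_j)=2Q_y(t)_{ij}\,\mathrm{vol}_g .$$
Admissibility says that $Q_y(t)$ is positive definite for $t\ge 0$. Let $d(g)\in\{0,\dots,6\}$ be the maximum over $y$ of the degree of the polynomial $\det Q_y(t)$.

**Theorem 1.3.** *If $M$ is compact, the forms in Theorem 1.2 constructed from $g$ satisfy*
$$\mathrm{Vol}(\varphi_1+t\eta)\sim c\,t^{(d(g)+1)/3}\qquad(t\to\infty)$$
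*for some $c>0$.*

We verify the following examples in §4.3.

| $X$ | growth of the volume |
|---|---|
| $T^4$ or K3 | $t^{1/3}$ |
| $\Sigma\times T^2$, with $\Sigma$ of genus at least 2 | $t^{2/3}$ |
| a complex surface with ample canonical class | $t$ |
| $Y\times S^1$, with $Y$ hyperbolic | $t^{4/3}$ |
| a hyperbolic 4-manifold | $t^{7/3}$ |
| a complex ball quotient, with reversed orientation | $t^{7/3}$ |

More generally, $Y\times S^1$ has an admissible metric whenever $Y$ has a metric of non-positive curvature. By Leeb [Le], this includes all closed Haken manifolds with a hyperbolic piece.

### 1.3. Large flat balls

The rate $t^{7/3}$ is that of rescaling $\varphi$ itself. If a submanifold achieving it is null-homologous, then part of $M$ can be expanded in every direction without changing the cohomology class. Let $\varphi_0$ denote the flat $G_2$-structure on $\mathbb R^7$.

**Theorem 1.4.** *Every connected open spin 7-manifold $M$, in particular $\mathbb R^7$, has an exact $G_2$-structure $\varphi$ and a compactly supported 2-form $\beta$ with the following properties.*

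1. *$\varphi+t\,d\beta$ is a $G_2$-structure for every $t\ge0$.*
2. *There is $c>0$ such that, for every $t\geq1$, there is an embedding $j_t$ of the Euclidean ball of radius $ct^{1/3}$ into the support of $\beta$ with $j_t^*(\varphi+t\,d\beta)=\varphi_0$.*

For symplectic forms this is ruled out by conservation of volume. Mayther [Ma1] found closed $G_2$-structures of unbounded volume in a fixed class on certain compact manifolds, but large volume alone does not provide large balls.

Restricting Theorem 1.4 to a ball in $\mathbb R^7$ gives an example for Donaldson's boundary value problem [Do3]. There is a single closed $SL(3,\mathbb C)$-structure on $S^6$ whose closed $G_2$ fillings by $B^7$ contain flat balls of every radius.

### 1.4. Flops

The cone on the flag manifold $SU(3)/T^2$ has three Bryant–Salamon resolutions, permuted by the Weyl group [BS, AW]. In the torsion-free setting, passing between them on a compact manifold requires a conically singular limit and a cohomological condition [Ka]. For closed $G_2$-structures no such assumptions are needed.

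**Theorem 1.5.** *Suppose that $X\cong\overline{\mathbb{CP}}{}^2$ as an oriented manifold. Then $X$ has an arbitrarily small tubular neighbourhood $D$, with $\partial D\cong SU(3)/T^2$, such that the following holds. The manifold $M'$ obtained by removing $D$ and regluing it by an element of order 3 in the Weyl group has a closed $G_2$-structure. This structure agrees with $\varphi$ outside a prescribed neighbourhood of $X$.*

The flop can destroy the third cohomology. Let $P$ be the unit sphere bundle of $\Lambda^2_+\oplus\mathbb R$ over $\overline{\mathbb{CP}}{}^2$, so that $b_3(P)=1$.

**Corollary 1.6.** *If $P$ has a closed $G_2$-structure for which the section $(0,1)$ is coassociative, then some homotopy 7-sphere has a closed $G_2$-structure.*

### 1.5. Further problems

We do not know whether the hypothesis of Corollary 1.6 can be met. Its interest is that the structure sought on $P$ need not be exact.

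Since the normal bundle of $X$ is $\Lambda^2_+$, we have $\langle p_1(M),[X]\rangle=2\chi(X)+6\sigma(X)$. This is positive if $X$ is hyperbolic. Inflating along such an $X$ would therefore reach classes that violate the inequality $\int_Mp_1\wedge\varphi\le0$ satisfied by torsion-free structures [Jo, §10.2]. Can a compact manifold with holonomy $G_2$ contain a hyperbolic coassociative submanifold?

The structure in Theorem 1.4 is not controlled at infinity. Can it be chosen equal to $\varphi_0$ outside a compact subset of $\mathbb R^7$?

**Organisation.** Section 2 contains the linear algebra and the model forms on $\Lambda^2_+$. In Section 3 we deform $\varphi$ to a model near $X$. Theorems 1.2 and 1.3 are proved in Section 4, Theorem 1.4 in Section 5, and the results on flops in Section 6.

## 2. Preliminaries

### 2.1. Definite triples

We call a 3-form on a 7-dimensional vector space *positive* if it is equivalent to
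$$\varphi_0=e^{123}+\sum_{i=1}^3e^i\wedge\omega_i^\circ,$$
where
$$\omega_1^\circ=e^{45}+e^{67},\qquad\omega_2^\circ=e^{46}-e^{57},\qquad\omega_3^\circ=-e^{47}-e^{56}.$$
This is an open condition.

Let $E$ and $H$ be vector spaces of dimensions 3 and 4, with $H$ oriented. A linear map $\omega\colon E\to\Lambda^2H^*$ is *definite* if $\omega(v)\wedge\omega(v)>0$ for all $v\neq0$. It determines a 3-form $\hat\omega=\sum\theta^i\wedge\omega_i$ on $E\oplus H$. Here the $\omega_i$ are the images of a basis of $E$, and the $\theta^i$ are the dual basis.

The image of a definite map is $\Lambda^2_+$ for a unique conformal structure on $H$. There are therefore an oriented basis of $H$ and a basis of $E$ in which $\omega_i=\omega_i^\circ$. The oriented conformal group is connected, so all bases of $E$ obtained in this way have the same orientation. We call it the orientation *induced by $\omega$*. It is locally constant in $\omega$.

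**Lemma 2.1.** *Let $\omega$ be definite, let the $\theta^i$ be dual to a positively oriented basis of $E$, and let $f>0$. Then $f\theta^{123}+\hat\omega$ is positive. If $\omega_i\wedge\omega_j=2Q_{ij}\mu$ with $\mu>0$, then its volume form is*
$$(f\det Q)^{1/3}\,\theta^{123}\wedge\mu .$$

*Proof.* The displayed expression is unchanged by oriented changes of basis of $E$ and by rescaling $\mu$. We may thus assume that $\omega_i=\omega_i^\circ$ and $\mu=e^{4567}$. In the coframe consisting of $f^{1/3}\theta^i$ and $f^{-1/6}e^4,\dots,f^{-1/6}e^7$, the 3-form equals $\varphi_0$. The product of this coframe is $f^{1/3}\theta^{123}\wedge\mu$. ∎

The group $G_2$ acts transitively on coassociative planes [HL]. Hence, if $N$ is the normal bundle of $X$, the map $\omega(v)=(v\lrcorner\varphi)|_{TX}$ is definite on $N$. At points of $X$ we have
$$\varphi=\nu+\hat\omega\quad\text{on }N\oplus TX, \tag{1}$$
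where $\nu$ is a volume element of $N$ that is positive for the induced orientation.

### 2.2. Closed forms on $\Lambda^2_+$

Let $g$ be any metric on $X$, and let $E=\Lambda^2_+X$. Choose a local frame $\omega_1,\omega_2,\omega_3$ of $E$ that equals $\omega_1^\circ,\omega_2^\circ,\omega_3^\circ$ in an oriented orthonormal coframe. Let $x_i$ be the corresponding fibre coordinates, and put $u=\frac12\sum x_i^2$.

Write the Levi-Civita connection as $\nabla\omega_j=\sum A_{ij}\omega_i$, with curvature $\Omega=dA+A\wedge A$. Set
$$\theta^i=dx_i+\sum_jA_{ij}x_j,\qquad R_k=\Omega_{ij}\quad\text{for }(i,j,k)\text{ cyclic}.$$
The tautological form $\tau=\sum x_i\omega_i$ satisfies $d\tau=\sum\theta^i\wedge\omega_i$, because $\nabla$ is torsion-free.

The sign in the next lemma is what makes negative curvature favourable.

**Lemma 2.2.** $R_k=-\mathcal R\omega_k$.

*Proof.* The curvature of $\Lambda^2_+$ is the restriction of $\mathcal R$ to $\Lambda^2_+$, up to a universal constant. So $R_k=c\,\mathcal R\omega_k$, and one non-flat example determines $c$.

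Take $Y\times\mathbb R$, where $Y$ has constant curvature $K\ne0$ and orthonormal coframe $\epsilon^1,\epsilon^2,\epsilon^3$. Put $(e^4,e^5,e^6,e^7)=(-ds,\epsilon^1,\epsilon^2,-\epsilon^3)$. Then
$$\omega_k=\epsilon^k\wedge ds-\epsilon^i\wedge\epsilon^j\qquad\text{for }(i,j,k)\text{ cyclic}.$$
The isomorphism $T^*Y\to\Lambda^2_+$ given by $\epsilon^k\mapsto\omega_k$ is parallel. Hence $R_k=\Omega_{ij}=K\epsilon^i\wedge\epsilon^j$. On the other hand, $\mathcal R\omega_k=-K\epsilon^i\wedge\epsilon^j$. ∎

**Lemma 2.3.** *For every smooth function $h$ of $u$, the 3-form*
$$U_h=-h'(u)\,\theta^{123}+h(u)\sum_i\theta^i\wedge R_i$$
*is globally defined and closed on $E$.*

*Proof.* Both terms are invariant under $SO(3)$-valued changes of frame. The Bianchi identity gives $\sum\theta^i\wedge R_i=d(\sum x_iR_i)$, so this form is closed. Put
$$\Theta=\sum_{(i,j,k)\text{ cyclic}}(x_jR_k-x_kR_j)\wedge\theta^j\wedge\theta^k .$$
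The covariant exterior derivative of $\theta^i$ is $\sum_l\Omega_{il}x_l=x_jR_k-x_kR_j$, which gives $d\theta^{123}=\Theta$. Since $du=\sum x_i\theta^i$, we also have
$$du\wedge\theta^{123}=0,\qquad du\wedge\sum\theta^i\wedge R_i=\Theta .$$
Therefore $dU_h=-h'\Theta+h'\Theta=0$. ∎

By Lemma 2.2,
$$d\tau+U_h=-h'\,\theta^{123}+\sum_i\theta^i\wedge(\omega_i-h\,\mathcal R\omega_i). \tag{2}$$
Taking $h(u)=-u$ defines the *model form*
$$\varphi_g=d\tau+U_{-u}.$$
It is closed, and it is positive near the zero section by Lemma 2.1. Its pull-back to the zero section vanishes, so it is also exact.

## 3. A neighbourhood theorem

Closed $G_2$-structures have local invariants, so $\varphi$ cannot in general be identified with a model near $X$. We show that it can be deformed to $\varphi_g$, for any $g$. The method of cutting off many small steps in smaller and smaller neighbourhoods goes back to Gromov [Gr].

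**Lemma 3.1.** *Let $Z$ be a compact submanifold of a Riemannian manifold. There is a constant $C$ with the following property. Let $\gamma$ be a closed 3-form defined near $Z$ whose pull-back to $Z$ vanishes. Then for small $\epsilon>0$ there are 2-forms $\beta_\epsilon$, supported within distance $\epsilon$ of $Z$, such that $d\beta_\epsilon=\gamma$ within distance $\epsilon/2$ of $Z$, and*
$$\|d\beta_\epsilon\|_{C^0}\le C\big(\sup\nolimits_Z|\gamma|+\epsilon\|\gamma\|_{C^1}\big).$$

*Proof.* Let $r$ be the distance from $Z$, and put $m=\sup_Z|\gamma|+\epsilon\|\gamma\|_{C^1}$. The homotopy formula for the radial retraction onto $Z$ gives a primitive $\beta$ of $\gamma$. For $r\le\epsilon$ we have $|\gamma|\le C'm$ and $|\beta|\le C'rm$. Take $\beta_\epsilon=\chi(r/\epsilon)\beta$, where $\chi$ equals 1 on $[0,\frac12]$ and is supported in $[0,1)$. ∎

**Proposition 3.2.** *Let $g$ be any metric on $X$, and let $W$ be a neighbourhood of $X$. There are a tubular neighbourhood embedding $\Lambda^2_+X\to M$ and a path of closed $G_2$-structures $\varphi+d\beta_s$, $s\in[0,1]$, such that $\beta_0=0$, each $\beta_s$ is compactly supported in $W$, and $\varphi+d\beta_1=\varphi_g$ near $X$.*

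*Proof.* Identify a neighbourhood of $X$ with $N$, by a map whose derivative along $X$ is the identity of $N\oplus TX$. Let $g_s$ be the linear path from the metric induced by $\varphi$ to $g$.

The spaces $\Lambda^2_+(g_s)$ form a vector bundle over $X\times[0,1]$. The isomorphism $\omega^0=\omega$ in (1) therefore extends to a smooth family of isomorphisms $\omega^s\colon N\to\Lambda^2_+(g_s)$. All of them are definite, so they induce the same orientation of $N$. We use $\omega^1$ to identify $N$ with $\Lambda^2_+(g)$.

Let $\tau_s$ be the 2-form on $N$ whose value at $v$ is the pull-back of $\omega^s(v)$. At points of $X$ we have $d\tau_s=\hat\omega^s$. Consider the closed forms
$$\phi_s=d\tau_s+(1-s)(\varphi-d\tau_0)+s(\varphi_g-d\tau_1).$$
They satisfy $\phi_0=\varphi$ and $\phi_1=\varphi_g$. At points of $X$,
$$\phi_s=\hat\omega^s+(1-s)\nu+s\,\theta^{123}.$$
Thus each $\phi_s$ pulls back to zero on $X$, and it is positive along $X$ by Lemma 2.1.

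By compactness there are $\delta>0$ and a neighbourhood $W'\subset W$ of $X$ on which every 3-form within $2\delta$ of some $\phi_s$ is positive. Let $C$ be the constant in Lemma 3.1 for $Z=X$. Choose $0=s_0<\dots<s_n=1$ such that
$$C\sup_X|\phi_{s_{k+1}}-\phi_{s_k}|<\delta\qquad\text{for all }k.$$

Suppose that $\varphi$ has been deformed to a structure $\varphi^{(k)}$ that equals $\phi_{s_k}$ on a neighbourhood $W_k\subset W'$ of $X$. Apply Lemma 3.1 to $\gamma=\phi_{s_{k+1}}-\phi_{s_k}$. For small $\epsilon$, the form $\beta_\epsilon$ is supported in $W_k$ and $\|d\beta_\epsilon\|_{C^0}<2\delta$. Then $\varphi^{(k)}+\lambda\,d\beta_\epsilon$ is positive for all $\lambda\in[0,1]$, and at $\lambda=1$ it equals $\phi_{s_{k+1}}$ near $X$. Concatenating these $n$ paths proves the proposition. ∎

## 4. Inflation

### 4.1. The proof of Theorem 1.2

Let $g$ be admissible, and let $\varphi_1$ be the endpoint of the path in Proposition 3.2. Choose $u_0>0$ so small that

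- the disc bundle $D=\{u\le u_0\}$ lies in $W$,
- $\varphi_1=\varphi_g$ on $D$, and
- $Q_y(t)$ is positive definite for all $y\in X$ and $t\in[-u_0,0]$.

The last requirement can be met because $Q_y(0)$ is the identity. By admissibility, $Q_y(t)$ is then positive definite for all $t\geq-u_0$. The definite maps $1-t\mathcal R\colon\Lambda^2_+\to\Lambda^2$ in this range form a connected family, so they all induce the same orientation.

Choose a smooth non-increasing function $h\ge0$, supported in $[0,u_0)$, with
$$\int_{\mathbb R^3}-h'\big(\tfrac12|x|^2\big)\,dx=1 .$$
Let $\eta=U_h$, extended by zero. This form is closed by Lemma 2.3 and has integral 1 on each fibre, so it is Poincaré dual to $X$.

Outside $D$ we have $\varphi_1+t\eta=\varphi_1$. On $D$, equation (2) gives
$$\varphi_1+t\eta=(1-th')\,\theta^{123}+\sum_i\theta^i\wedge\big(\omega_i-(th-u)\mathcal R\omega_i\big). \tag{3}$$
For $t\ge0$ we have $1-th'\ge1$ and $th-u\ge-u_0$. Hence (3) is positive by Lemma 2.1. ∎

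### 4.2. The proof of Theorem 1.3

By (3) and Lemma 2.1, the volume of $D$ is
$$\int_X\int_{u\le u_0}\Big((1-th')\det Q_y(th-u)\Big)^{1/3}dx\;\mathrm{vol}_g(y).$$
The volume of $M\setminus D$ is independent of $t$.

Put $d=d(g)$, and let $a(y)$ be the coefficient of $t^d$ in $\det Q_y(t)$. The function $a$ is continuous and not identically zero. It is non-negative because $\det Q_y(t)>0$ for all $t\ge0$. After division by $t^{(d+1)/3}$, the integrand is uniformly bounded for $t\geq1$. Dominated convergence gives the theorem, with
$$c=\int_{\mathbb R^3}(-h'h^d)^{1/3}dx\;\int_Xa^{1/3}\,\mathrm{vol}_g>0 .\qquad∎$$

### 4.3. Examples of admissible metrics

**Example 4.1.** Suppose that at each point there is an orthonormal coframe $e^4,\dots,e^7$ with $\mathcal Re^{ab}=K_{ab}e^{ab}$ and all $K_{ab}\le0$. Then $Q(t)$ is diagonal, with entries
$$(1-tK_{45})(1-tK_{67}),\quad(1-tK_{46})(1-tK_{57}),\quad(1-tK_{47})(1-tK_{56}).$$
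So $g$ is admissible, and $\deg\det Q$ is the number of negative $K_{ab}$.

This covers flat manifolds ($d=0$), $\Sigma\times T^2$ ($d=1$) and hyperbolic manifolds ($d=6$). Every 2-form in dimension 3 is decomposable, so it also covers $Y\times S^1$ for any non-positively curved $Y$. If $Y$ is hyperbolic then $d=3$.

**Example 4.2.** On a Kähler surface, $\mathcal R$ sends the Kähler form to the Ricci form and annihilates the forms of type $(2,0)+(0,2)$. If $\lambda_1,\lambda_2$ are the Ricci eigenvalues, then
$$Q(t)=\mathrm{diag}\big((1-t\lambda_1)(1-t\lambda_2),\,1,\,1\big).$$
Thus $g$ is admissible when $\mathrm{Ric}\le0$. Yau's theorem [Ya] gives such a metric with $d=0$ on K3, and with $d=2$ on any surface with ample canonical class.

**Example 4.3.** On a complex ball quotient with reversed orientation, the standard metric is Einstein with $W^+=0$ and negative scalar curvature. Hence $\mathcal R\alpha=-\kappa\alpha$ for all $\alpha\in\Lambda^2_+$, where $\kappa>0$ is constant. Then $Q(t)=(1+\kappa t)^2\,\mathrm{Id}$, so $g$ is admissible with $d=6$.

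## 5. Large flat balls

In this section $X$ is a compact complex ball quotient with reversed orientation, $g$ is the metric of Example 4.3, and $E=\Lambda^2_+X$. The identity $c_1^2=3c_2$ becomes
$$\chi(X)=-3\sigma(X). \tag{4}$$

### 5.1. Embedding the normal bundle

Since $\varphi_g$ is positive near the zero section, it determines an orientation and a spin structure on the total space of $E$.

**Lemma 5.1.** *There is an embedding $E\to\mathbb R^7$ that preserves orientations and spin structures.*

*Proof.* Every closed orientable smooth 4-manifold embeds in $\mathbb R^7$ [Fa]. Let $N$ be the normal bundle of an embedding of $X$. Since $TX\oplus N$ is trivial, $w_2(N)=w_2(X)$ and $p_1(N)=-3\sigma(X)$. We also have $w_2(E)=w_2(X)$ and, by (4),
$$p_1(E)=2\chi(X)+3\sigma(X)=-3\sigma(X).$$
Over a closed oriented 4-manifold, $SO(3)$-bundles are classified by $w_2$ and $p_1$ [DW]. Thus $N\cong E$, and a tubular neighbourhood gives an embedding of $E$. After composing with a reflection if necessary, it preserves orientation.

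The two spin structures on $E$ now differ by a class $b\in H^1(X;\mathbb Z_2)$. Consider the bundle of groups $\mathrm{Aut}(E)$, with fibre $SO(3)$. It is double covered by a bundle of groups with fibre $SU(2)$. Precomposing the embedding with a section $\gamma$ of $\mathrm{Aut}(E)$ changes the spin structure by the obstruction to lifting $\gamma$ to this cover. It therefore suffices to find a section whose lifting obstruction is $b$.

A cocycle representing $b$ gives such a section over the 2-skeleton of $X$. It extends over the 3-skeleton because $\pi_2(SO(3))=0$. The last obstruction is a class
$$o(\gamma)\in H^4(X;\pi_3(SO(3)))\cong\mathbb Z .$$
It depends only on the homotopy class of $\gamma$ over the 2-skeleton, and it is additive under pointwise multiplication of sections. The section $\gamma^2$ lifts to the $SU(2)$-bundle, so over the 2-skeleton it is homotopic to the identity. Hence $2o(\gamma)=0$, and so $o(\gamma)=0$. ∎

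### 5.2. The proof of Theorem 1.4

Use Lemma 5.1 to embed $E$ in an open ball in $M$, preserving orientations and spin structures. Take $D=\{u\le u_0\}$ with $\kappa u_0<1$, so that $\varphi_g$ is positive near $D$.

We first extend $\varphi_g$ from a neighbourhood of $D$ to an exact $G_2$-structure on $M$. A $G_2$-structure compatible with the spin structure is given by a metric and a unit spinor [CN, §2.2]. The metric extends, and so does the spinor because $S^7$ is 6-connected. Thus $\varphi_g$ extends to a positive 3-form on $M$.

Near $D$ we can write $\varphi_g=d\alpha$. The condition that $d\alpha$ be positive is an open, diffeomorphism-invariant, first-order relation on 2-forms $\alpha$. The extension just constructed provides a formal solution that is holonomic near $D$.

We now use Gromov's h-principle for such relations in its relative form [Gr; EM, §7.2]. It deforms a formal solution to a genuine one, keeping it fixed near a closed set on which it is already holonomic, provided that every component of the complement has an exit to infinity. This applies because $D$ is compact, $M$ is open and $M\setminus D$ is connected. We obtain an exact $G_2$-structure $\varphi$ on $M$ that equals $\varphi_g$ on $D$.

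Let $\eta=U_h$ be as in §4.1. It is closed and compactly supported in a ball. Since $H^3_c(\mathbb R^7)=0$, we have $\eta=d\beta$ with $\beta$ compactly supported. Part 1 now follows from (3).

For part 2, choose $p\in D$ at which $h>0$ and $h'<0$. Near $p$, the form
$$\eta=-h'\,\theta^{123}+\kappa h\sum_i\theta^i\wedge\omega_i$$
is itself positive. Therefore $\psi_s=\eta+s\varphi$, for $s\in[0,1]$, is a compact family of closed $G_2$-structures near $p$.

Fix coordinates centred at $p$. Let $\bar\psi_s$ be the constant 3-form that agrees with $\psi_s$ at $p$. We first record what is needed to make all the $\psi_s$ constant at once. Apply Lemma 3.1, with $Z=\{p\}$, to the two forms $\bar\eta-\eta$ and $\bar\varphi-\varphi$, where the bars again denote constant forms. Both vanish at $p$. For small $\epsilon$, we obtain arbitrarily $C^0$-small exact changes of $\eta$ and $\varphi$, supported within distance $\epsilon$ of $p$, after which both are constant near $p$.

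By compactness of the family, every $\psi_s$ stays positive on the support of these changes, and so does $\varphi$. Hence $\varphi+t\eta=t\psi_{1/t}$ stays positive for $t\ge1$. The same holds for the compact family $\varphi+t\eta$ with $t\in[0,1]$. We replace $\varphi$ and $\beta$ by the modified forms; part 1 remains true.

Now the $\psi_s$ form a compact family of constant positive forms on one coordinate ball. So there is $c>0$ such that this ball contains a copy of $(B^7(c),\varphi_0)$ with respect to every $\psi_s$. Multiplying a 3-form by $t$ multiplies lengths by $t^{1/3}$. Since $\varphi+t\,d\beta=t\psi_{1/t}$, part 2 follows. ∎

## 6. Flops

### 6.1. The model over $\overline{\mathbb{CP}}{}^2$

Let $X=\overline{\mathbb{CP}}{}^2$, with the Fubini–Study metric $g$. Then $\Lambda^2_+$ is the bundle of primitive $(1,1)$-forms, and $\mathcal R\alpha=\kappa\alpha$ on $\Lambda^2_+$ for a constant $\kappa>0$. Writing $r=|x|$, we have
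$$\varphi_g=\theta^{123}+\big(1+\tfrac12\kappa r^2\big)d\tau .$$

The sphere bundle $F=\{r=1\}$ is $SU(3)/T^2$. Its tangent space is the sum of three root planes, one vertical and two horizontal. We write $\varphi_g$ in the standard cohomogeneity one form; compare [CS].

Put $\mathsf h=\tau|_F$, and let $\mathsf v$ be the vertical area form. On $(0,\infty)\times F$ we have $\tau=r\mathsf h$ and $\theta^{123}=r^2dr\wedge\mathsf v$. The equation $d\varphi_g=0$ then gives $d\mathsf v=\kappa\,d\mathsf h$.

A point of $F$ is the difference of the area forms of a complex line and its orthogonal complement. Accordingly $\mathsf h=v_2+v_3$, where $v_2$ and $v_3$ are area forms on the horizontal root planes and $v_2-v_3$ is the pull-back of the Kähler form. Setting $v_1=\mathsf v/(2\kappa)$, we obtain
$$dv_1=dv_2=dv_3=:\rho .$$
For functions $p_1,p_2,p_3$ of $r$, define
$$\Phi(p)=d\Big(\sum p_iv_i\Big)=dr\wedge\sum p_i'v_i+\Big(\sum p_i\Big)\rho .$$
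Comparing coefficients shows that $\varphi_g=\Phi(p^\circ)$, where
$$p_1^\circ=\tfrac23\kappa r^3,\qquad p_2^\circ=p_3^\circ=r+\tfrac16\kappa r^3 .$$

**Lemma 6.1.** *The form $\Phi(p)$ is positive wherever $p_1',p_2',p_3'$ and $\sum p_i$ are positive. A Weyl group element $w$ of order 3, acting on $F$ from the right, permutes $v_1,v_2,v_3$ cyclically.*

*Proof.* By $T^2$-invariance, $\rho$ is linear in each of the three root planes. Rescale these planes by $\lambda_1,\lambda_2,\lambda_3>0$, and $dr$ by $\mu>0$. The four coefficients of $\Phi(p)$ are multiplied by $\mu\lambda_1^2$, $\mu\lambda_2^2$, $\mu\lambda_3^2$ and $\lambda_1\lambda_2\lambda_3$. These factors can be any four positive numbers. So all forms with positive coefficients are pointwise equivalent, and $\Phi(p^\circ)$ is positive by Lemma 2.1.

The element $w$ permutes the root planes cyclically, so $w^*v_i=c_iv_{\pi(i)}$ for a 3-cycle $\pi$ and real constants $c_i$. Applying $d$ gives $w^*\rho=c_i\rho$. As $\rho\neq0$ and $w^3=1$, each $c_i$ equals 1. ∎

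### 6.2. The proofs of Theorem 1.5 and Corollary 1.6

By Proposition 3.2 we may assume that $\varphi=\varphi_g$ near a small disc bundle $D=\{r\le r_0\}$. Define $M'$ by attaching a new zero section to $M\setminus X$, using the map $\mathrm{id}\times w$ on $(0,r_0]\times F$.

By Lemma 6.1, $(\mathrm{id}\times w)^*\varphi_g=\Phi(p^w)$, where $p^w$ is a cyclic permutation of $p^\circ$. This form extends over the new zero section as a closed $G_2$-structure.

Each of the functions $p_i^\circ$ and $p_i^w$ vanishes at 0 and has positive derivative for $r>0$. We can therefore choose smooth functions $p_i$ on $(0,r_0]$ with $p_i'>0$, such that $p_i=p_i^w$ near 0 and $p_i=p_i^\circ$ near $r_0$. These functions are positive, so $\Phi(p)$ is a closed $G_2$-structure by Lemma 6.1. It extends over the new zero section and agrees with $\varphi$ near $r=r_0$. This proves Theorem 1.5.

For Corollary 1.6, let $X$ be the given section. Its normal bundle has $p_1=3$. For the coassociative orientation this number must equal $2\chi(X)+3\sigma(X)$, so $\sigma(X)=-1$ and Theorem 1.5 applies.

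Let $q\colon F\to\mathbb{CP}^2$ be the bundle projection. The complement of the interior of $D$ in $P$ is a disc bundle whose boundary has the same projection $q$. Hence the flopped manifold $P'$ is the double mapping cylinder of $q$ and $q\circ w$. It is simply connected by van Kampen's theorem.

The ring $H^*(F;\mathbb Z)$ is the quotient of $\mathbb Z[y_1,y_2,y_3]$ by the symmetric polynomials of positive degree. The two projections pull back a generator of $H^2(\mathbb{CP}^2)$ to two different variables, say $y_1$ and $y_2$, up to sign. These form a basis of $H^2(F)$. Since $y_1^2+y_1y_2+y_2^2=0$, their squares form a basis of $H^4(F)$. The Mayer–Vietoris sequence now gives $H^k(P';\mathbb Z)=0$ for $0<k<7$. So $P'$ is a homotopy sphere. ∎

## References

[AW] M. Atiyah and E. Witten, *M-theory dynamics on a manifold of $G_2$ holonomy*, Adv. Theor. Math. Phys. 6 (2002).

[Ba] D. Baraglia, *Moduli of coassociative submanifolds and semi-flat coassociative fibrations*, arXiv:0902.2135.

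[BS] R. Bryant and S. Salamon, *On the construction of some complete metrics with exceptional holonomy*, Duke Math. J. 58 (1989).

[CS] R. Cleyton and A. Swann, *Cohomogeneity-one $G_2$-structures*, J. Geom. Phys. 44 (2002).

[CN] D. Crowley and J. Nordström, *New invariants of $G_2$-structures*, arXiv:1211.0269.

[DW] A. Dold and H. Whitney, *Classification of oriented sphere bundles over a 4-complex*, Ann. of Math. 69 (1959).

[Do1] S. Donaldson, *Adiabatic limits of co-associative Kovalev–Lefschetz fibrations*, in Algebra, Geometry, and Physics in the 21st Century, Birkhäuser, 2017.

[Do2] S. Donaldson, *Some recent developments in Kähler geometry and exceptional holonomy*, arXiv:1808.03995.

[Do3] S. Donaldson, *Remarks on $G_2$-manifolds with boundary*, Surveys in Differential Geometry 22.

[EM] Y. Eliashberg and N. Mishachev, *Introduction to the h-principle*, American Mathematical Society, 2002.

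[Fa] F. Fang, *Embedding four manifolds in $\mathbb R^7$*, Topology 33 (1994).

[FP] J. Fine and D. Panov, *Symplectic Calabi–Yau manifolds, minimal surfaces and the hyperbolic geometry of the conifold*, J. Differential Geom. 82 (2009).

[FF] A. Fino and U. Fowdar, *Strong $G_2$-structures with torsion: a survey and new examples*, arXiv:2611.04460.

[Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[HL] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982).

[Hi] N. Hitchin, *The geometry of three-forms in six and seven dimensions*, arXiv:math/0010054.

[Jo] D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford University Press, 2000.

[Ka] S. Karigiannis, *Desingularization of $G_2$ manifolds with isolated conical singularities*, Geom. Topol. 13 (2009).

[LM] F. Lalonde and D. McDuff, *The classification of ruled symplectic 4-manifolds*, Math. Res. Lett. 3 (1996).

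[Le] B. Leeb, *3-manifolds with(out) metrics of nonpositive curvature*, Invent. Math. 122 (1995).

[MQ] V. Mathai and D. Quillen, *Superconnections, Thom classes, and equivariant differential forms*, Topology 25 (1986).

[Ma1] L. Mayther, *Unboundedness above of the Hitchin functional on $G_2$ 3-forms and associated collapsing results*, arXiv:2308.07315.

[Ma2] L. Mayther, *Relative h-principles for closed stable forms*, arXiv:2309.08721.

[Re] A. Reznikov, *Symplectic twistor spaces*, Ann. Global Anal. Geom. 11 (1993).

[Ya] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
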